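\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\epsilon}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[A Short Proof of Homogenization with Oscillating Data]{A Short Proof of Homogenization for Fully Nonlinear Elliptic Equations with Oscillating Dirichlet Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

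\begin{document}

\begin{abstract}
We give a short proof of a theorem of Lee and Yoo, and of Feldman, on fully nonlinear elliptic equations in which the operator and the Dirichlet data oscillate periodically. If only countably many boundary points have a rational normal, the solutions converge locally uniformly to the unique generalized solution of an effective Dirichlet problem. The proof treats one normal direction at a time. It rests on one explicit barrier, the interior H\"older estimate, and the density of non-cyclic subgroups of $\R$. It applies to $C^1$ domains, continuous data and all ellipticity constants.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $D\subset\R^n$, $n\ge2$, be a bounded domain with $C^1$ boundary. We study the limit as $\e\to0$ of the solution $u_\e$ of
\begin{equation}\label{eq-main}\tag{$P_\e$}
\begin{cases}
F\left(D^2u_\e,\frac x\e\right)=f\left(x,\frac x\e\right)&\text{in }D,\\
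u_\e=g\left(x,\frac x\e\right)&\text{on }\partial D.
\end{cases}
\end{equation}
Write $\cS^n$ for the symmetric $n\times n$ matrices. The functions $F$, $f$ and $g$ are continuous on $\cS^n\times\R^n$, $\overline D\times\R^n$ and $\partial D\times\R^n$, and are $\Z^n$-periodic in the last variable. The operator has two further properties.
\begin{enumerate}
\item (Uniform ellipticity) For some $0<\lambda\le\Lambda$ and all $N\ge0$,
\[
\lambda\tr N\le F(M+N,y)-F(M,y)\le\Lambda\tr N .
\]
Using a matrix norm in place of the trace only changes the constants.
\item (Positive homogeneity) $F(tM,y)=tF(M,y)$ for $t>0$.
\end{enumerate}
Solutions are taken in the viscosity sense. Lee and Yoo \cite{LY} work with the comparison principle for $F$, which makes them unique. We need not assume it. Should it fail for some $F$ that is merely continuous in $y$, the word solution refers to the maximal one (Definition \ref{def-max}).

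The behavior inside $D$ was determined by Evans \cite{E}: every locally uniform limit of the $u_\e$ solves an effective equation $\overline H(D^2u,x)=0$. The problem is to find the boundary values of such a limit and to show that they determine it.

Let $\nu(x)$ be the inward unit normal at $x\in\partial D$. A unit vector is \emph{rational} if it is a multiple of an integer vector, and \emph{irrational} otherwise. A boundary point is called rational or irrational according to its normal, and $\Gamma$ denotes the set of irrational points. The Irrational Direction Dense Condition (IDDC) of \cite{LY} says that $\partial D\setminus\Gamma$ is countable.

Given $x_0\in\partial D$ and $\nu=\nu(x_0)$, let $w^\e$ be the bounded solution of $F(D^2w,y)=0$ in the half-space $\{(y-x_0/\e)\cdot\nu>0\}$ with boundary values $g(x_0,y)$. As in \cite{LY}, put
\begin{equation}\label{eq-gbar}
\begin{aligned}
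\overline g^*(x_0)&=\limsup_{\e\to0}\,\limsup_{t\to\infty}\,w^\e(x_0/\e+t\nu),\\
\overline g_*(x_0)&=\liminf_{\e\to0}\,\liminf_{t\to\infty}\,w^\e(x_0/\e+t\nu).
\end{aligned}
\end{equation}
We write $\overline g$ for the restriction of $\overline g^*$ to $\Gamma$. The effective problem is
\begin{equation}\label{eq-limit}
\begin{cases}
\overline H(D^2\overline u,x)=0&\text{in }D,\\
\overline u=\overline g&\text{on }\partial D.
\end{cases}
\end{equation}
Since $\overline g$ is given only on $\Gamma$, it is interpreted as follows.

\begin{definition}[\cite{LY}]\label{def-gsol}
A function $v$ on $D$ solves \eqref{eq-limit} \emph{in the general sense} if $u^-\le v\le u^+$ in $D$ whenever $u^\pm\in C(\overline D)$ are viscosity solutions of $\overline H(D^2u^\pm,x)=0$ whose boundary values $g^\pm$ satisfy $g^-\le\overline g\le g^+$ on $\Gamma$.
\end{definition}

\begin{theorem}\label{thm-main}
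Suppose that $D$ satisfies the IDDC or, more generally, that $\partial D\setminus\Gamma$ has Hausdorff measure $\cH^\beta$ equal to zero, where $\beta=\beta(n,\lambda,\Lambda)\in(0,1)$ is given by Lemma \ref{lem-barrier}. Then $\overline g_*=\overline g^*$ on $\Gamma$, and $u_\e$ converges uniformly on compact subsets of $D$ to a function $\overline u$, which is the unique solution of \eqref{eq-limit} in the general sense.

Moreover, $\overline u$ is a viscosity solution of the equation in \eqref{eq-limit}, and $\overline u(x)\to\overline g(x_0)$ as $x\to x_0$ for every $x_0\in\Gamma$.
\end{theorem}

This contains the main theorem of \cite{LY}. There $\partial D$ and $g$ are of class $C^2$, and the problem is also required to lie in a ``stable class'', meaning that finite subsets of $\partial D$ are negligible for the Pucci operators. We do not use that hypothesis.

\begin{remark}\label{rmk-form}
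In \cite{LY} the effective equation is quoted from \cite{E} in the form $\overline F(D^2u)=\overline f(x)$. It has this form if, for instance, $F$ is linear or $f$ depends on only one of $x$ and $y$. In general the two terms cannot be separated (Example \ref{ex-split}), which is why we write $\overline H(D^2u,x)=0$.
\end{remark}

Section \ref{sec-vis} lists the standard facts that we use; for completeness they are verified for merely continuous $F$ in the Appendix. In Section \ref{sec-barrier} we construct a barrier from which all the boundary estimates follow. Section \ref{sec-cor} shows that the half-space solutions with a fixed irrational normal share one limit at infinity. Section \ref{sec-overg} shows that every limit of the $u_\e$ takes this value at the boundary, and Section \ref{sec-proof} completes the proof.

The closest earlier work, apart from \cite{LY}, is that of Feldman \cite{F}. For $C^2$ domains, Lipschitz operators and H\"older data, he proved convergence without the stability hypothesis whenever the rational points have small Hausdorff dimension. He also allows $F$ to depend on $x$ and estimates the rate in the half-space problem, which we do not, and we make no attempt to optimize $\beta$. Our contribution is the proof.

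Both \cite{LY} and \cite{F} use equidistribution to show that the half-space solutions approach their limits at a rate which is stable under changes of the normal. They deduce that $\overline g$ is continuous, and only then pass to the limit in \eqref{eq-main}. We omit all three of these preparatory steps. Blow-ups centered at points tending to $x_0$ can only produce half-spaces with normal $\nu(x_0)$, so no other direction has to be studied. For this one direction it is enough that $\{k\cdot\nu:k\in\Z^n\}$ is dense in $\R$. The continuity of $\overline g$ comes out at the end. In addition, the barrier makes it unnecessary to quote boundary gradient estimates, maximum principles in unbounded domains, or the theory of singular solutions in cones \cite{ASS}.

Several ingredients are borrowed. Blowing up at moving points and working at a distance $t\e$ from the boundary is the method of Barles and Mironescu \cite{BM}, who treated flat boundaries. The comparison of a half-space solution with its lattice translates appears in \cite{LY,F} and, for Neumann data, in \cite{CKL}. Homogeneous barriers on cones go back to Miller \cite{M}; see also \cite{CKLS}. Lemma \ref{lem-null} is a version of Feldman's comparison principle with partial boundary data and follows his strategy. For the behavior of $\overline g$ near rational directions see \cite{FK}, and for divergence form systems see \cite{GM}.

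\section{General Facts on Viscosity Solutions}\label{sec-vis}

The Pucci operators $\cM^+(N)$ and $\cM^-(N)$ are the maximum and the minimum of $\tr(aN)$ over the symmetric matrices $a$ with eigenvalues in $[\lambda,\Lambda]$. Our hypotheses give $F(0,y)=0$ and
\[
\cM^-(N)\le F(M+N,y)-F(M,y)\le\cM^+(N)\qquad\text{for all }M,N\in\cS^n.
\]
For continuous $v$ we write $v\in S(K)$ if $\cM^+(D^2v)\ge-K$ and $\cM^+(-D^2v)\ge-K$ in the viscosity sense. Thus $v\in S(K)$ whenever $F(D^2v,y)=h$ with $|h|\le K$.

If $\Omega$ is bounded, $v$ is upper semicontinuous on $\overline\Omega$, and $\cM^+(D^2v)\ge-K$ in $\Omega$ with $K\ge0$, then
\begin{equation}\label{eq-mp}
\sup_\Omega v\le\sup_{\partial\Omega}v+C_\Omega K,
\end{equation}
because $v+c|x|^2$ has no interior maximum when $2n\lambda c>K$. If $v\in S(K)$ in $B_r(z)$, the Krylov--Safonov estimate \cite[Proposition 4.10]{CC} states that
\begin{equation}\label{eq-holder}
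|v(y)-v(y')|\le C\Big(\frac{|y-y'|}{r}\Big)^{\alpha}\Big(\sup_{B_r(z)}|v|+Kr^2\Big)\qquad\text{for }y,y'\in B_{r/2}(z),
\end{equation}
where $C$ and $\alpha>0$ depend only on $n,\lambda,\Lambda$.

\begin{definition}\label{def-max}
A continuous viscosity solution $v$ of an equation in $\Omega$ is \emph{maximal} if, for each ball $B\Subset\Omega$, every subsolution $u\in C(\overline B)$ with $u\le v$ on $\partial B$ satisfies $u\le v$ in $B$.
\end{definition}

Solutions of equations involving $F$ are always understood to be maximal. This property is preserved by translations and dilations. When the comparison principle holds, as in \cite{LY} and \cite{F}, every viscosity solution is maximal and the convention can be ignored. The next two propositions are then classical \cite{CC,CIL,E}.

\begin{prop}\label{prop-basic}
\leavevmode
\begin{enumerate}
\item Problem \eqref{eq-main} has a solution in $C(\overline D)$. In any half-space, $F(D^2w,y)=0$ has a bounded solution with prescribed continuous periodic boundary data.
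\item If $F(D^2v_j,y)=h_j$, and $v_j\to v$ and $h_j\to0$ locally uniformly, then $F(D^2v,y)=0$.
\item The difference of two solutions of $F(D^2v,y)=0$ belongs to $S(0)$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop-int}
For each $(M,x)\in\cS^n\times\overline D$ there is exactly one constant $\overline H(M,x)$ for which
\[
F(D^2v,y)=f(x,y)+\overline H(M,x)\quad\text{in }\R^n
\]
has a solution of the form $v=\frac12My\cdot y+\chi(y)$ with $\chi$ periodic. Furthermore:
\begin{enumerate}
\item If $\e_j\to0$ and $u_{\e_j}\to u$ locally uniformly, then $\overline H(D^2u,x)=0$ in $D$.
\item This equation has a solution in $C(\overline D)$ for any continuous boundary data, and the difference of any two viscosity solutions belongs to $S(0)$.
\end{enumerate}
\end{prop}

\section{A Barrier on a Cone}\label{sec-barrier}

For a unit vector $\nu$ let $\cC_\nu=\{x:x\cdot\nu>-|x|/2\}$. This open cone is wider than a half-space. Since $\partial D$ is compact and $C^1$, there is $r_0\in(0,1]$ such that
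\begin{equation}\label{eq-cone}
D\cap B_{r_0}(z)\subset z+\cC_{\nu(z)}\qquad\text{for all }z\in\partial D.
\end{equation}
We write $d(x)=\dist(x,\partial D)$. A \emph{modulus} is a continuous nondecreasing function on $[0,\infty)$ that vanishes at $0$.

\begin{lemma}\label{lem-barrier}
There are $\beta\in(0,1)$ and $C_0\ge1$, depending only on $n,\lambda,\Lambda$, and smooth functions $\Phi_\nu^\pm$ on $\R^n\setminus\{0\}$, such that
\begin{gather*}
|x|^{\pm\beta}\le\Phi_\nu^\pm\le C_0|x|^{\pm\beta},\qquad |D^2\Phi_\nu^\pm|\le C_0|x|^{\pm\beta-2}\qquad\text{in }\R^n\setminus\{0\},\\
\cM^+(D^2\Phi_\nu^\pm)\le-|x|^{\pm\beta-2}\qquad\text{in }\cC_\nu.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\theta=x\cdot\nu/|x|$ and $\phi=1+e^A-e^{-A\theta}\ge1$, with $A>0$ to be chosen. On the unit sphere $p:=D\theta=\nu-\theta x$ satisfies $|p|^2=1-\theta^2$, and
\[
A^{-1}e^{A\theta}D^2\phi=-A\,p\otimes p-(p\otimes x+x\otimes p)-\theta(I-x\otimes x).
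\]
If $a$ has eigenvalues in $[\lambda,\Lambda]$, it follows that
\[
A^{-1}e^{A\theta}\tr(aD^2\phi)\le-A\lambda|p|^2+2\Lambda|p|-\theta\tau,
\]
where $\tau=\tr\big(a(I-x\otimes x)\big)\in[\lambda,n\Lambda]$. The right side is at most $\Lambda^2/(A\lambda)-\lambda/2$ when $\theta\ge\frac12$, and at most $-\frac34A\lambda+(n+2)\Lambda$ when $|\theta|\le\frac12$. Fix $A$ so that both numbers are negative. Then $\cM^+(D^2\phi)<0$ on the compact set $\{|x|=1,\ \theta\ge-\frac12\}$. By continuity the same is true of $|x|^{\pm\beta}\phi$ for a small $\beta>0$. These functions are homogeneous, so large multiples of them have all the stated properties. The constants are independent of $\nu$ by rotation.
\end{proof}

We first use $\Phi^+_\nu$. In the next lemma the vertex $z$ is not required to lie on $\partial\Omega$.

\begin{lemma}\label{lem-est}
Let $\Omega$ be open with $\Omega\cap B_r(z)\subset z+\cC_\nu$, and let $K,L\ge0$. Suppose that $v\in C(\overline\Omega)$ satisfies $\cM^+(D^2v)\ge-K$ and $v\le L$ in $\Omega$, and $v\le0$ on $\partial\Omega\cap B_r(z)$. Then
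\[
v(x)\le C_0(L+Kr^2)\Big(\frac{|x-z|}r\Big)^\beta\qquad\text{in }\Omega.
\]
\end{lemma}

\begin{proof}
Rescale so that $z=0$ and $r=1$, and take $c>L+K$. In $\Omega\cap B_1$ we have $\cM^+(cD^2\Phi^+_\nu)<-K$, so $v-c\Phi^+_\nu$ has no local maximum there. It is nonpositive on the boundary of this set, and hence inside. Let $c\downarrow L+K$. Outside $B_1$ the estimate follows from $v\le L$.
\end{proof}

\begin{cor}\label{cor-est}
\leavevmode
\begin{enumerate}
\item If $H$ is a half-space and $v\in C(\overline H)\cap S(0)$ is bounded, then $\inf_{\partial H}v\le v\le\sup_{\partial H}v$.
\item Let $z\in\partial\Omega$ and $\Omega\cap B_1(z)\subset z+\cC_\nu$. If $v\in C(\overline\Omega)\cap S(K)$, $|v|\le L$, and $v|_{\partial\Omega}$ has modulus of continuity $\sigma$, then
\[
|v(x)-v(z)|\le\omega(|x-z|)\ \text{ in }\Omega,\quad\text{where }\omega(t)=\sigma(\sqrt t)+C_0(2L+K)t^{\beta/2}.
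\]
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Lemma \ref{lem-est} to $v-\sup_{\partial H}v$ and $\inf_{\partial H}v-v$ with $z\in\partial H$, and let $r\to\infty$. For (2), apply it to $\pm(v-v(z))-\sigma(r)$ with $r=|x-z|^{1/2}$ if $|x-z|\le1$. If $|x-z|>1$, use $|v|\le L$.
\end{proof}

The singular barrier $\Phi^-_\nu$ shows that small parts of the boundary can be ignored.

\begin{lemma}\label{lem-null}
Let $E\subset\partial D$ with $\cH^\beta(E)=0$. If $v\in S(0)$ in $D$ is bounded and $\limsup_{x\to z}v(x)\le0$ for all $z\in\partial D\setminus E$, then $v\le0$ in $D$.
\end{lemma}

\begin{proof}
We may assume $v\le1$. Extend $v$ to $\partial D$ by its upper limits, and fix $\delta>0$. The set $\{z\in\partial D:v(z)\ge\delta\}$ is a compact subset of $E$. Cover it by finitely many balls $B_{r_i}(z_i)$ with $z_i\in\partial D$ and $\sum r_i^\beta\le\delta$, and put
\[
b(x)=\sum_ir_i^\beta\,\Phi^-_{\nu(z_i)}(x-z_i),\qquad b(z_i)=+\infty .
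\]
Then $b\ge1$ on these balls and $b\ge0$ everywhere, so $v-b\le\delta$ on $\partial D$. By \eqref{eq-cone}, the $i$-th term is a supersolution of $\cM^+$ in $D\cap B_{r_0}(z_i)$. Elsewhere its Hessian is bounded by $C_0r_0^{-\beta-2}r_i^\beta$. Since $\cM^+$ is subadditive, $\cM^+(D^2(v-b))\ge-C\delta$ in $D$, with $C$ independent of $\delta$. Now \eqref{eq-mp} gives
\[
v(x)\le C\delta+b(x)\le\delta\big(C+C_0\,d(x)^{-\beta}\big),
\]
and we let $\delta\to0$.
\end{proof}

\section{Correctors on a Half-space}\label{sec-cor}

In this section and the next we fix $x_0\in\Gamma$ and set
\[
\nu=\nu(x_0),\qquad\psi=g(x_0,\cdot),\qquad H_s=\{y:y\cdot\nu>s\}.
\]
A \emph{corrector} on $H_s$ is a bounded solution $w\in C(\overline{H_s})$ of
\begin{equation}\label{eq-cor}
F(D^2w,y)=0\ \text{ in }H_s,\qquad w=\psi\ \text{ on }\partial H_s.
\end{equation}
By Corollary \ref{cor-est}(1), every corrector satisfies $|w|\le\|\psi\|_\infty$.

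\begin{lemma}\label{lem-slide}
There is a modulus $\omega_0$ such that any correctors $w$ on $H_s$ and $w'$ on $H_{s'}$ satisfy $|w-w'|\le\omega_0(|s-s'|)$ in $H_s\cap H_{s'}$.
\end{lemma}

\begin{proof}
Suppose $s\le s'$, and let $\sigma$ be a modulus of continuity of $\psi$. For $y\in\partial H_{s'}$ let $q=y-(s'-s)\nu\in\partial H_s$. By Corollary \ref{cor-est}(2),
\[
|w(y)-w'(y)|\le|w(y)-w(q)|+|\psi(q)-\psi(y)|\le(\omega+\sigma)(s'-s).
\]
Since $w-w'\in S(0)$, Corollary \ref{cor-est}(1) extends this bound to $H_{s'}$.
\end{proof}

In particular there is exactly one corrector $w_s$ on $H_s$. By periodicity,
\begin{equation}\label{eq-shift}
w_s(y+k)=w_{s-k\cdot\nu}(y)\qquad\text{for }k\in\Z^n.
\end{equation}

\begin{prop}\label{prop-tail}
There are a number $\mu$ and a function $\rho(t)$, tending to $0$ as $t\to\infty$, such that
\[
|w_s(y)-\mu|\le\rho(t)\qquad\text{whenever }s\in\R\text{ and }y\cdot\nu-s=t>0.
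\]
Consequently $\overline g_*(x_0)=\overline g^*(x_0)=\mu$.
\end{prop}

\begin{proof}
Let $I_t$ be the smallest closed interval containing all the values $w_s(y)$ with $y\cdot\nu-s=t$, and let $\rho(t)$ be its length. Corollary \ref{cor-est}(1), applied to $w_s$ in $H_{s+t}$, shows that $I_{t'}\subset I_t$ for $t'>t$. So there is a point $\mu$ common to all $I_t$, and it remains to prove that $\rho(t)\to0$. By \eqref{eq-shift}, only points $y\in[0,1)^n$ are needed in the definition of $I_t$.

The group $\{k\cdot\nu:k\in\Z^n\}$ is not of the form $c\Z$, since otherwise $\nu/c\in\Z^n$. It is therefore dense in $\R$. Given $\delta>0$, finitely many of its elements are $\delta$-dense in $[-\sqrt n,\sqrt n]$. Hence there is $R$ such that every $y\in[0,1)^n$ has some $k\in\Z^n$ with
\[
|(y-k)\cdot\nu|\le\delta,\qquad|y-k|\le R.
\]
Let $t>2R$ and $s=y\cdot\nu-t$. By \eqref{eq-shift}, $w_s(k)=w_{(y-k)\cdot\nu-t}(0)$. Using \eqref{eq-holder} in $B_t(y)\subset H_s$ and then Lemma \ref{lem-slide}, we get
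\begin{align*}
|w_s(y)-w_{-t}(0)|&\le|w_s(y)-w_s(k)|+|w_{(y-k)\cdot\nu-t}(0)-w_{-t}(0)|\\
&\le C\|\psi\|_\infty(R/t)^\alpha+\omega_0(\delta).
\end{align*}
Thus $\limsup_{t\to\infty}\rho(t)\le2\omega_0(\delta)$, and $\delta$ is arbitrary.

The last assertion follows because the function $w^\e$ in \eqref{eq-gbar} is $w_s$ with $s=x_0\cdot\nu/\e$.
\end{proof}

\section{The Effective Boundary Data}\label{sec-overg}

Put $K=\|f\|_\infty$. Then $u_\e\in S(K)$, and by \eqref{eq-mp} we have $|u_\e|\le L:=\|g\|_\infty+C_DK$. We keep $x_0$, $\mu$ and $\rho$ as in the previous section.

\begin{lemma}\label{lem-blow}
Fix $t>0$. If $\e_j\to0$, and $x_j\in D$ satisfy $x_j\to x_0$ and $d(x_j)=t\e_j$, then
\[
\limsup_{j\to\infty}|u_{\e_j}(x_j)-\mu|\le\rho(t).
\]
\end{lemma}

\begin{proof}
Pass to a subsequence along which the upper limit is a limit and $\e_j\le r_0$. Let $z_j$ be a point of $\partial D$ nearest to $x_j$, so that $z_j\to x_0$ and $x_j=z_j+t\e_j\nu(z_j)$. Write $z_j/\e_j=k_j+p_j$ with $k_j\in\Z^n$ and $p_j\in[0,1)^n$. We may assume $p_j\to p$, and we set $s=p\cdot\nu$. Define
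\[
U_j(y)=u_{\e_j}\big(z_j+\e_j(y-p_j)\big)\qquad\text{on }\Omega_j=p_j+\e_j^{-1}(D-z_j).
\]
By homogeneity and periodicity, $F(D^2U_j,y)=h_j$ in $\Omega_j$ with $|h_j|\le K\e_j^2$, and
\begin{equation}\label{eq-data}
U_j(q)=g\big(z_j+\e_j(q-p_j),q\big)\qquad\text{for }q\in\partial\Omega_j.
\end{equation}

Near $x_0$, the domain $D$ lies above the graph of a $C^1$ function on $\nu^\perp$ whose gradient vanishes at $x_0$. Hence, in any fixed ball, $\Omega_j$ is the region above a graph that converges uniformly to $\partial H_s$. By \eqref{eq-holder} and Proposition \ref{prop-basic}(2), a subsequence of $U_j$ converges locally uniformly in $H_s$ to a bounded solution $w$ of $F(D^2w,y)=0$.

Given $q\in\partial H_s$, choose $q_j\in\partial\Omega_j$ with $q_j\to q$. The data \eqref{eq-data} have a modulus of continuity independent of $j$, and $U_j(q_j)\to\psi(q)$. By \eqref{eq-cone} and Corollary \ref{cor-est}(2), $|U_j(y)-U_j(q_j)|\le\omega(|y-q_j|)$ with $\omega$ independent of $j$ and $q$. In the limit, $|w(y)-\psi(q)|\le\omega(|y-q|)$ for $y\in H_s$. Therefore $w=w_s$, and
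\[
u_{\e_j}(x_j)=U_j\big(p_j+t\nu(z_j)\big)\longrightarrow w_s(p+t\nu).
\]
This number is within $\rho(t)$ of $\mu$ by Proposition \ref{prop-tail}.
\end{proof}

\begin{prop}\label{prop-trace}
If $\e_j\to0$ and $u_{\e_j}\to u$ locally uniformly in $D$, then $u(x)\to\overline g(x_0)$ as $x\to x_0$.
\end{prop}

\begin{proof}
Given $\delta>0$, fix $t$ with $\rho(t)<\delta$, and let $D_\e=\{x\in D:d(x)>t\e\}$. There is $r\in(0,r_0)$ such that
\[
|u_\e-\mu|\le\delta\quad\text{on }\partial D_\e\cap B_r(x_0)\qquad\text{for all }\e<r,
\]
since otherwise the choices $r=1/j$ would give sequences contradicting Lemma \ref{lem-blow}. As $D_\e\subset D$, \eqref{eq-cone} lets us apply Lemma \ref{lem-est} to $\pm(u_\e-\mu)-\delta$ in $D_\e$ with vertex $x_0$. For $\e<r$ this yields
\[
|u_\e(x)-\mu|\le\delta+C_0(2L+K)\Big(\frac{|x-x_0|}r\Big)^\beta\qquad\text{in }D_\e.
\]
Let $\e=\e_j\to0$, then $x\to x_0$, and finally $\delta\to0$.
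\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Proposition \ref{prop-tail} gives $\overline g_*=\overline g^*$ on $\Gamma$. The set $\Gamma$ is not empty, because $\beta<n-1$. By \eqref{eq-holder}, every sequence $\e_j\to0$ has a subsequence along which $u_{\e_j}$ converges locally uniformly. Let $u$ be such a limit. It is bounded and solves $\overline H(D^2u,x)=0$. By Proposition \ref{prop-trace} it tends to $\overline g(z)$ at every $z\in\Gamma$. Being the boundary limit of a bounded function, $\overline g$ is bounded and continuous on $\Gamma$.

If $u^\pm$ are as in Definition \ref{def-gsol}, then $u-u^+$ and $u^--u$ belong to $S(0)$ by Proposition \ref{prop-int}(2). Lemma \ref{lem-null}, with $E=\partial D\setminus\Gamma$, gives $u^-\le u\le u^+$. So $u$ solves \eqref{eq-limit} in the general sense.

To prove uniqueness, define Lipschitz functions on $\partial D$ by
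\begin{equation}\label{eq-env}
g_m^+(x)=\sup_{z\in\Gamma}\big(\overline g(z)-m|x-z|\big),\qquad
g_m^-(x)=\inf_{z\in\Gamma}\big(\overline g(z)+m|x-z|\big).
\end{equation}
As $m\to\infty$, $g_m^+$ decreases and $g_m^-$ increases. On $\Gamma$ both tend to $\overline g$, by its continuity. Let $u_m^\pm$ solve the effective equation with data $g_m^\pm$. Every solution in the general sense, and $u$ in particular, lies between $u_m^-$ and $u_m^+$. The functions $u_m^+-u_m^-\in S(0)$ are nonnegative and, by \eqref{eq-mp}, decreasing in $m$. By \eqref{eq-holder} they converge locally uniformly to a bounded $v\in S(0)$. For $z\in\Gamma$,
\[
\limsup_{x\to z}v(x)\le\inf_m\big(g_m^+(z)-g_m^-(z)\big)=0 .
\]
Hence $v=0$ by Lemma \ref{lem-null}, and $u$ is the only solution in the general sense. All subsequential limits thus coincide, and the whole family $u_\e$ converges to $\overline u=u$.
\end{proof}

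\begin{remark}
The theorem is unchanged if Definition \ref{def-gsol} also requires $g^-\le\overline g^*\le g^+$ at some or all rational points. Existence is clear. For uniqueness we include those points in \eqref{eq-env}, and need only that $\overline g^*(z_j)\to\mu$ when $z_j\in\partial D$ and $z_j\to x_0\in\Gamma$.

To see this, fix $t$. By Corollary \ref{cor-est}(1) and a lattice translation, there are $p_j\in[0,1)^n$ and bounded solutions $U_j$ in $\{(y-p_j)\cdot\nu(z_j)>0\}$, with data $g(z_j,\cdot)$, such that
\[
|\overline g^*(z_j)-\mu|\le|U_j(p_j+t\nu(z_j))-\mu|+1/j .
\]
The proof of Lemma \ref{lem-blow} applies to these $U_j$ and bounds the upper limit of the right side by $\rho(t)$. Now let $t\to\infty$.
\end{remark}

We end with the example announced in Remark \ref{rmk-form}.

\begin{example}\label{ex-split}
Let $D$ be the unit disc, $\gamma(t)=\max(t,2t)$, $F(M)=\gamma(M_{11})+M_{22}$ and $f(x,y)=x_1\cos2\pi y_1$. The cell problem of Proposition \ref{prop-int} is solved by a function $\chi(y_1)$, and $\overline H(M,x)=0$ exactly when
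\[
M_{11}=\int_0^1\gamma^{-1}(x_1\cos2\pi t-M_{22})\,dt .
\]
For $M=\operatorname{diag}(1,-2)$ this holds at every $x\in D$. For $M=0$ the integral is $-|x_1|/2\pi$, so it holds only if $x_1=0$. The sets $\{M:\overline H(M,x)=0\}$ therefore intersect without coinciding, and they cannot be level sets of one function $\overline F$.
\end{example}

\appendix
\section{Verification of the General Facts}

We derive Propositions \ref{prop-basic} and \ref{prop-int} for merely continuous $F$ by standard arguments; Steps 4 and 5 follow \cite{E}. Besides Perron's method and the stability of viscosity solutions \cite[Sections 4 and 6]{CIL}, we quote two results about a continuous uniformly elliptic operator $G(M,y)$ and a continuous right side $h$.
\begin{itemize}
\item[(a)] In a bounded domain with a uniform exterior cone condition, $G(D^2v,y)=h$ has a viscosity solution that is continuous up to the boundary and has any given continuous boundary values \cite{CKLS}.
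\item[(b)] Suppose $|G(M,y)-G(M,y')|\le C|y-y'||M|+\sigma(|y-y'|)$ for a modulus $\sigma$. Then the comparison principle holds for $G(D^2v,y)-cv=h$ in bounded domains if $c\ge0$, and in the periodic setting if $c>0$. See \cite[Section III]{IL} and \cite[Sections 3 and 5.C]{CIL}.
\end{itemize}

\smallskip
\emph{Step 1: differences.} If $v$ is a maximal solution of $G(D^2v,y)=h$, and $u$ is continuous with $G(D^2u,y)\ge h_1$ for a continuous $h_1$, then
\begin{equation}\label{eq-diff}
\cM^+(D^2(u-v))\ge h_1-h .
\end{equation}
Otherwise, for some smooth $\varphi$, the function $u-v-\varphi$ has a strict local maximum, equal to $0$, at a point where $\cM^+(D^2\varphi)<h_1-h$. In a small ball around this point, $u-\varphi+\delta$ is a subsolution of $G=h$ for any constant $\delta$. For small $\delta>0$ it lies below $v$ on the boundary and above $v$ at the center, contrary to maximality. This proves Proposition \ref{prop-basic}(3). With \eqref{eq-mp} and Corollary \ref{cor-est}(1), it also shows that maximal solutions of our Dirichlet problems dominate all other bounded viscosity solutions.

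\smallskip
\emph{Step 2: limits.} Let $G_j\ge G$ have common ellipticity constants, and let $v_j$ be maximal solutions of $G_j=h_j$. If $G_j\to G$, $h_j\to h$ and $v_j\to v$ locally uniformly, then $v$ is a viscosity solution of $G=h$. A subsolution $u$ of this equation in a ball $B$ satisfies $G_j(D^2u,y)\ge h$. So \eqref{eq-diff} and \eqref{eq-mp} give $\max_{\overline B}(u-v_j)\le\max_{\partial B}(u-v_j)+o(1)$, and $v$ is maximal. This includes Proposition \ref{prop-basic}(2).

\smallskip
\emph{Step 3: existence.} Let $\widetilde F_j$ be mollifications of $F$ in $y$, and put
\[
F_j(M,y)=\widetilde F_j(M,y)+\delta_j|M|,\qquad\delta_j=\max_{|M|=1,\ y}|\widetilde F_j-F|\to0 .
\]
By homogeneity, $F\le F_j\le F+2\delta_j|M|$. For large $j$, $F_j$ has ellipticity constants $\lambda/2$ and $2\Lambda$ and satisfies (b), so all its viscosity solutions are maximal. Using (a), solve the problem for $F_j$ in $D$, or in the intersection of the half-space with $B_j$. The solutions are uniformly bounded by \eqref{eq-mp} and locally equicontinuous by \eqref{eq-holder}. Near each point of the original boundary they have a common modulus, by Corollary \ref{cor-est}(2) and a dilation. By Step 2, a subsequential limit is the solution required in Proposition \ref{prop-basic}(1).

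\smallskip
\emph{Step 4: the cell problem.} By (b) and Perron's method with constant barriers, there are periodic solutions of
\[
F_j(M+D^2\chi_j,y)=f(x,y)+\chi_j/j
\]
with $|\chi_j/j|$ bounded independently of $j$. Applied to $\chi_j-\chi_j(0)$ in a large fixed ball, \eqref{eq-holder} gives $\osc\chi_j\le\frac12\osc\chi_j+C$. Thus, along a subsequence, $\chi_j-\chi_j(0)\to\chi$ uniformly and $\chi_j/j$ tends to a constant $c$. By Step 2, $\frac12My\cdot y+\chi$ is a maximal solution of $F(D^2v,y)=f(x,y)+c$.

For two such solutions, \eqref{eq-diff} at a maximum point of $\chi-\chi'$ gives
\[
c-c'\le\cM^+(M-M')+\sup_y|f(x,y)-f(x',y)| .
\]
Hence $c=\overline H(M,x)$ is unique, and $\overline H$ is uniformly elliptic and satisfies (b). Proposition \ref{prop-int}(2) follows from (a) and Step 1.

\smallskip
\emph{Step 5: the effective equation.} Let $u_{\e_j}\to u$ locally uniformly. Suppose that $u-P$ has a strict local maximum at $x_1$, where $P$ is a quadratic polynomial, and that $c=\overline H(D^2P,x_1)<0$. With the corresponding $\chi$, the function $P_\e=P+\e^2\chi(\cdot/\e)$ is a maximal solution of $F(D^2P_\e,x/\e)=f(x_1,x/\e)+c$. By \eqref{eq-diff},
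\[
\cM^+(D^2(u_\e-P_\e))\ge f(x,x/\e)-f(x_1,x/\e)-c\ge0
\]
in a ball around $x_1$ that does not depend on $\e$. Applying \eqref{eq-mp} and letting $\e=\e_j\to0$ contradicts the strictness of the maximum. So $u$ is a subsolution. Exchanging the roles of $u_\e$ and $P_\e$ shows that it is a supersolution, which proves Proposition \ref{prop-int}(1).

\end{document}
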